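\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={6.6in,8.6in},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem*{opt}{Optimality Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\del{\overline\partial}
\def\dist{\operatorname{dist}}
\def\sh{\operatorname{sh}}
\def\Vol{\operatorname{Vol}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\cx{\mathbb C}
\def\rl{\mathbb R}
\def\Z{\mathbb Z}
\def\Hs{\mathcal H}

\title{The Berry holonomy of vortices on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Berry holonomy of Abelian vortices along an arbitrary smooth loop of effective divisors in a closed K\"ahler manifold of any dimension. Collisions, multiplicities and singularities are allowed. We prove estimates that are uniform in the loop and hold down to the Bradlow limit, find the optimal rates of decay and concentration, and compute the limiting profile of the holonomy across the hypersurface swept out by the divisors.
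\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a Hermitian line bundle over a closed, connected K\"ahler manifold $X$ of complex dimension $n\geq1$. At critical coupling, the Ginzburg--Landau energy leads to the $\tau$-vortex equations on $L$. Bradlow \cite{B90} showed that for $\tau$ above a threshold $\tau_0$ their solutions are classified, up to gauge, by effective divisors. The directions $L^2$-orthogonal to the gauge orbits form the Berry connection. A vortex carried horizontally around a loop $\Gamma$ of divisors comes back changed by a gauge transformation $g_\tau:X\to\mathrm U(1)$, the Berry holonomy. We write
\[
\alpha_\tau=\frac1{2\pi i}\,g_\tau^{-1}dg_\tau .
\]

Nagy \cite{N17} studied $g_\tau$ when $X$ is a Riemann surface, in terms of the \emph{shadow}, the 1-cycle traced by the moving vortices. He proved that, as $\tau\to\infty$, the holonomy tends to $1$ in $C^1$ away from the shadow, its phase gains one full turn across the shadow, and $\alpha_\tau$ tends to the shadow as a current. He also identified the homotopy class of $g_\tau$ by Poincar\'e duality. In \cite{N17} the shadow is defined, and the estimates are proved, for loops along which the vortices stay apart. The constants depend on the loop, and the decay exponent is not specified.

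The large $\tau$ limit of the vortex fields themselves is treated in \cite{HJS96,D18}. The Berry connection is known to be the Chern connection of the universal line bundle; see \cite[Section 4]{ER20}, and \cite{Ba12} for that bundle in higher dimensions. On the plane, its exponential decay, uniformly on compact subsets of the moduli space, appears in \cite{MS26}. We know of no earlier asymptotic result for the holonomy when $n\geq2$.

\medskip

This paper treats every dimension and every smooth loop $\Gamma=(D_t)_{0\leq t\leq1}$. Let $\delta_D$ be the volume measure of a divisor $D$, counted with multiplicity, and let $J$ be the complex structure. For almost every $t$, the divisor $D_t$ has a normal velocity $v_t$ at its smooth points (Section \ref{sec:shadow}). Put
\begin{equation}\label{eq:defs}
\sigma_t=-(Jv_t)^\flat\,\delta_{D_t},\qquad S=\int_0^1\sigma_t\,dt,\qquad \mu=\int_0^1|v_t|\,\delta_{D_t}\,dt,\qquad \ell=\mu(X).
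\end{equation}
The swept volume $\ell$ is always finite. The \emph{shadow} $\sh(\Gamma)$ is the support of $\mu$. The 1-form $S$ has measure coefficients, and $b\mapsto\int S\wedge b$ is the integral $(2n-1)$-cycle swept out by the divisors. For $n=1$ this is the cycle of \cite{N17}, and $\ell$ is the total length of the vortex paths.

Let $w_m$ be the magnetic field of the radial $m$-vortex on $\cx$ with $\tau=1$. Its total flux is $2\pi m$. The function
\begin{equation}\label{eq:P}
P_m(s)=\frac1{2\pi}\int_{\{\Re z<s\}}w_m
\end{equation}
increases from $0$ to $m$.

\begin{main}
{\rm [The Berry holonomy of an arbitrary loop]}
There are positive constants $c,C,C_k$, depending only on the K\"ahler manifold $X$ and on $L$, with the following property. Let $\Gamma$ be a smooth loop of divisors and $r=\dist(\,\cdot\,,\sh(\Gamma))$. Put $\lambda=1$ if $n=1$ or if the $D_t$ have no common component, and $\lambda=c$ otherwise. For every $\tau>\tau_0$ there is a real function $f_\tau\in L^1(X)$, given by \eqref{eq:f}, with
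\[
g_\tau=\exp(2\pi if_\tau),\qquad \alpha_\tau=S+df_\tau ,
\]
and the following hold.
\begin{enumerate}
\item {\rm [Convergence]} On all of $X$, and for all $k\geq0$,
\[
|g_\tau-1|\leq C\ell\,\tau^{n-\frac12}e^{-\lambda\sqrt\tau\,r},\qquad
|\nabla^k\alpha_\tau|\leq C_k\ell\,\tau^{n+\frac k2}e^{-\lambda\sqrt\tau\,r}.
\]
\item {\rm [Crossing]} If $j$ is any smooth path whose endpoints have distance at least $r_0\geq\tau^{-1/2}$ from the shadow, and $j\cdot S$ is the intersection number, then
\[
\Big|\int_j\alpha_\tau-j\cdot S\Big|\leq C\ell\,\tau^{n-\frac12}e^{-\lambda\sqrt\tau\,r_0}.
\]
\item {\rm [Concentration]} $\|f_\tau\|_{L^1}\leq C\ell\,\tau^{-1/2}$ and $\|\alpha_\tau\|_{L^1}\leq C\ell$. In particular, $\alpha_\tau\to S$ at the rate $\tau^{-1/2}$ in the flat norm, and weakly as measures.
\item {\rm [Duality]} The class of $g_\tau$ in $H^1(X;\Z)$ is Poincar\'e dual to the cycle $S$.
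\end{enumerate}
Moreover, $\Hs^{2n-1}$-almost every $x\in X$ is crossed by the divisors with non-zero velocity only finitely many times. Let $m_k$ and $v_k$ be the multiplicities and velocities of these crossings, and put $\nu_k=-Jv_k/|v_k|$.
\begin{enumerate}
\item[(5)] {\rm [Profile]} For $\Hs^{2n-1}$-almost every $x$, as $\tau\to\infty$,
\[
g_\tau\big(\exp_x(\xi/\sqrt\tau)\big)\longrightarrow\exp\Big(2\pi i\sum_kP_{m_k}(\langle\xi,\nu_k\rangle)\Big)\qquad\text{in }C^\infty_{\rm loc}(T_xX).
\]
\end{enumerate}
\end{main}

On a surface, the passage through collisions, the uniformity, the exponent $1$, the bounds in (3) and the profile all go beyond \cite{N17}. The next theorem shows that the rates cannot be improved. Put $Q_m=P_m-m\mathbf 1_{(0,\infty)}$ and
\[
P_x(\xi)=\sum_kP_{m_k}(\langle\xi,\nu_k\rangle),\qquad Q_x(\xi)=\sum_kQ_{m_k}(\langle\xi,\nu_k\rangle).
\]
At almost every $x$ the $\nu_k$ agree up to sign, so $P_x$ and $Q_x$ are functions of one real variable.

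\begin{opt}\leavevmode
\begin{enumerate}
\item[(a)] For every smooth loop, as $\tau\to\infty$,
\[
\sqrt\tau\,\|f_\tau\|_{L^1}\to\int_X\|Q_x\|_{L^1(\rl)}\,d\Hs^{2n-1},\qquad
\|\alpha_\tau\|_{L^1}\to\int_X\|P_x'\|_{L^1(\rl)}\,d\Hs^{2n-1}.
\]
Both limits are positive if $S\neq0$. The first is unchanged if $\|f_\tau\|_{L^1}$ is replaced by $\min_{a\in\rl}\|f_\tau-a\|_{L^1}$.
\item[(b)] Suppose that $n=1$ or that the $D_t$ have no common component. If $\Gamma$ bounds a holomorphic disk of divisors, $\ell>0$, and $x$ lies on no divisor of the disk, then
\[
\tau^{-1/2}\log|g_\tau(x)-1|\to-r(x).
\]
\item[(c)] For every $\lambda>0$ there are a line bundle over a product of two Riemann surfaces, a loop of divisors with a common component, and $r_0>0$, such that $\max_{r=r_0}|g_\tau-1|\geq e^{-\lambda\sqrt\tau\,r_0}$ for all large $\tau$.
\end{enumerate}
\end{opt}

Thus the distinction between the two values of $\lambda$ is necessary. We do not determine the best exponent for a given common component when $n\geq2$, and we make no claim that the powers of $\tau$ in (1) are optimal.

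\medskip

The proof uses no approximate tangent vectors, which are what degenerates at collisions. Following Samols \cite{S92}, we describe a horizontal vector by the logarithmic derivative of the Higgs field. This function solves a scalar equation for the operator $\Delta+|\Phi|^2$, whose source depends only on the motion of the divisor. We bound the inverse of this operator uniformly over all divisors by Agmon's method \cite{A82}. The finiteness of $\ell$ comes from a theorem of Parusi\'nski and Rainer \cite{PR18}.

Section \ref{sec:glr} constructs the shadow and derives the scalar equation, and Section \ref{sec:est} contains the uniform estimates. Section \ref{sec:ber} gives an exact formula for the holonomy, and Section \ref{sec:cur} treats the curvature on holomorphic disks. The two theorems are proved in Sections \ref{sec:hol} and \ref{sec:opt}. Section \ref{sec:area} restates them for the large area limit.

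\section{Ginzburg--Landau Theory on Closed K\"ahler Manifolds}\label{sec:glr}

\subsection{The $\tau$-vortex equations}

Let $\omega$ be the K\"ahler form, $\Lambda$ contraction with $\omega$, and $\Delta=d^*d$. A \emph{$\tau$-vortex field} is a unitary connection $\nabla$ together with a section $\Phi$, satisfying
\begin{equation}\label{eq:vortex}
F_\nabla^{0,2}=0,\qquad\del_\nabla\Phi=0,\qquad i\Lambda F_\nabla=\tfrac12(\tau-|\Phi|^2).
\end{equation}
Gauge transformations act by $g(\nabla,\Phi)=(\nabla-g^{-1}dg,g\Phi)$. We assume throughout that
\[
\tau>\tau_0=\frac{4\pi}{\Vol(X)}\int_Xc_1(L)\wedge\frac{\omega^{n-1}}{(n-1)!}>0.
\]
By Bradlow's theorem \cite{B90}, every pair consisting of a holomorphic structure on $L$ and a non-zero holomorphic section is complex gauge equivalent to a $\tau$-vortex field, unique up to unitary gauge. So the moduli space is the set of effective divisors $D$ with $\mathcal O(D)$ smoothly isomorphic to $L$.

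For a vortex field with divisor $D$, put
\[
V=|\Phi|^2,\qquad u=\log(\tau/V),\qquad H=\Delta+V,\qquad G=H^{-1}.
\]
The operator $G$ preserves positivity. The Poincar\'e--Lelong formula turns \eqref{eq:vortex} into
\begin{equation}\label{eq:taubes}
\Delta u+\tau(1-e^{-u})=4\pi\delta_D .
\end{equation}
The maximum principle gives $u\geq0$, that is, $V\leq\tau$. On $\cx$, with $\tau=1$ and $D=m\cdot0$, this equation has a radial, exponentially decaying solution $u_m\geq0$ \cite{JT80}, and $w_m=\frac12(1-e^{-u_m})$.

\subsection{Loops of divisors and their shadows}\label{sec:shadow}

A \emph{smooth loop} $\Gamma$ is a $C^\infty$ family $(\del_t,s_t)_{0\leq t\leq1}$ of holomorphic structures and non-zero holomorphic sections whose divisors satisfy $D_0=D_1$. For $n=1$ this covers all smooth loops in the symmetric product. The definition does not require the moduli space to be smooth.

Locally there are $\del_t$-holomorphic frames $e_t$ depending smoothly on $t$. Write $s_t=q_te_t$, so that $q_t$ is a holomorphic function. A change of frame changes $\dot q_t/q_t$ by a holomorphic function. Near a smooth point of the support of $D_t$, of multiplicity $m$, choose coordinates in which $q_t$ is $z_1^m$ times a unit. Suppose that $\dot q_t/q_t$ has at most a simple pole along $z_1=0$. Then we define the \emph{velocity} $v_t$ to be the normal vector field along $D_t$ for which
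\[
\dot q_t/q_t=-m\,dz_1(v_t)/z_1+\text{holomorphic}.
\]
For a smoothly moving hypersurface this is the usual normal velocity.

We use the following consequence of \cite[Theorem 1]{PR18}. \emph{If the coefficients of a monic polynomial of degree $N$ are $C^N$ functions on a compact interval, then each continuous root $\zeta$ is absolutely continuous, and $\int|\dot\zeta|$ is bounded in terms of $N$, the interval, and the $C^N$ norms of the coefficients.}

\begin{lem}\label{lem:shadow}
The compact set $K=\bigcup_tD_t$ has measure zero, $\dot q/q$ is locally integrable in $(t,z)$, and $\ell<\infty$. For almost every $t$, the velocity is defined at all smooth points of $D_t$, and as currents
\begin{equation}\label{eq:res}
\del(\dot q_t/q_t)=-2\pi i\,\sigma_t^{0,1}.
\end{equation}
If the $D_t$ have no common component, then $K=\sh(\Gamma)$.
\end{lem}

\begin{proof}
Fix $(t_0,x_0)$. In a chart centered at $x_0$, choose linear coordinates $(z_1,z')$ such that $q_{t_0}$ does not vanish identically on the $z_1$-axis. Near $(t_0,x_0)$, Weierstrass preparation writes $q$ as a unit times a monic polynomial $p$ in $z_1$. Both factors are smooth in all variables, because the power sums of the roots are contour integrals.

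For each $z'$, list the roots as continuous functions $\zeta_j(t)$. Then $\int\sum_j|\dot\zeta_j|\,dt$ is bounded independently of $z'$. So each line $z'=\mathrm{const}$ meets the locally swept set in finitely many rectifiable curves, and $K$ is null. On each such line, for almost every $t$,
\[
\frac{\dot p}{p}=-\sum_j\frac{\dot\zeta_j}{z_1-\zeta_j}.
\]
Both the $L^1$ norm of this function and the mass of its $\overline z_1$-derivative are at most $C\sum_j|\dot\zeta_j|$.

By Fubini's theorem $\dot q/q$ is integrable. Also, for almost every $t$, the distribution $\partial_{\overline z_1}(\dot q_t/q_t)$ is the integral over $z'$ of these measures on lines, and its mass is integrable in $t$. It does not charge the singular set of the support of $D_t$, whose projection to the $z'$-space is null. The admissible $z_1$-directions are dense. Using $n$ independent ones, we obtain the same conclusions for $\del(\dot q_t/q_t)$. At a smooth point, integrability allows at most a simple pole, and \eqref{eq:res} follows from $\partial_{\overline z}(1/z)=\pi\delta_0$. Hence \eqref{eq:res} holds everywhere, and $\ell<\infty$.

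Finally, let $U$ be a small ball disjoint from $\sh(\Gamma)$. By \eqref{eq:res}, $\int_{t_0}^t\dot q/q$ is holomorphic on $U$, and $q_t=q_{t_0}\exp\int_{t_0}^t\dot q/q$. So $D_t\cap U$ does not depend on $t$. If it is non-empty, then a component of $D_0$ meeting $U$ lies in every $D_t$.
\end{proof}

A \emph{crossing} is a pair $(t,x)$, with $0<t<1$, at which $v_t(x)$ is defined and non-zero. It has a multiplicity $m$ and a direction $\nu=-Jv_t/|v_t|$.

\begin{lem}\label{lem:sheets}
The set of crossings is a countable disjoint union of sets $\{(t_k(y),y):y\in E_k\}$ with the following properties.
\begin{enumerate}
\item $E_k$ is a Borel subset of an embedded real hypersurface $M_k$. This hypersurface is swept out, with non-zero normal velocity, by a smooth family $N_t$ of smooth complex hypersurfaces of an open set $U_k$, and $y\in N_{t_k(y)}$.
\item For $t\in t_k(E_k)$ we have $D_t\cap U_k=m_kN_t$, and $v_t$ is the velocity of $N_t$.
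\end{enumerate}
Consequently $\nu$ is normal to $M_k$. With $\mu_k=m_k\Hs^{2n-1}|_{E_k}$, for bounded Borel $\varphi$,
\begin{equation}\label{eq:area}
\int_0^1\!\!\int\varphi(t,y)\,|v_t|\,d\delta_{D_t}(y)\,dt=\sum_k\int\varphi(t_k(y),y)\,d\mu_k(y).
\end{equation}
\end{lem}

\begin{proof}
Near a crossing of multiplicity $m$ we can take $p=z_1^m+a_1(t,z')z_1^{m-1}+\cdots$ on a polydisk. Put $Z=-a_1/m$ and $N_t=\{z_1=Z(t,z')\}$. Let $(t,y)$ be any nearby crossing of multiplicity $m$. Then $p_t=(z_1-Z)^m$ for $z'$ in an open set, and hence for all $z'$. The polynomial $\dot p_t$ has degree less than $m$ and is divisible by $(z_1-Z)^{m-1}$. Therefore $\dot p_t/p_t=-m\dot Z/(z_1-Z)$, and $v_t$ is the velocity of $N_t$.

In particular $\dot Z\neq0$ at the original crossing. After shrinking the domain, $(t,z')\mapsto(Z,z')$ is an embedding. Its image has tangent spaces $TN_t\oplus\rl v_t$ and volume element $|v_t|\,d\Hs^{2n-2}dt$. For each $m$, cover the crossings of multiplicity $m$ by countably many such neighborhoods, and remove the overlaps.
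\end{proof}

\subsection{The horizontal distribution}

Fix $\tau$. The real gauge transformation that turns $(\del_t,s_t)$ into a vortex field solves a scalar equation whose linearization is the invertible operator $H$. So it is smooth in $t$. A further unitary gauge transformation, found by inverting $H$ and integrating in $t$, gives a \emph{horizontal lift} $(\nabla_t,\Phi_t)$. This means that its velocity $(a,\psi)$ is $L^2$-orthogonal to all vectors $(-i\,d\varphi,i\varphi\Phi)$ with $\varphi$ real. The holonomy is defined by
\[
(\nabla_1,\Phi_1)=g_\tau(\nabla_0,\Phi_0).
\]
Transforming the frames $e_t$ along with the sections, we still have $\Phi_t=q_te_t$. Put
\[
\eta=\psi/\Phi,\qquad\beta=a^{0,1}.
\]

\begin{lem}\label{lem:horiz}
We have $\del\beta=0$ and $2\del^*\beta=V\eta$. For almost every $t$, as currents,
\begin{equation}\label{eq:eta}
\beta+\del\eta=-2\pi i\,\sigma^{0,1},\qquad H\eta=-4\pi i\,\del^*\sigma^{0,1},\qquad H\Im\eta=-2\pi\,d^*\sigma .
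\end{equation}
\end{lem}

\begin{proof}
Differentiating $F_\nabla^{0,2}=0$ gives $\del\beta=0$. Write $a=ib$. The last equation of \eqref{eq:vortex} gives $\Lambda db=V\Re\eta$, and horizontality says that $d^*b=V\Im\eta$. The K\"ahler identity $2\del^*b^{0,1}=d^*b-i\Lambda db$ then gives $2\del^*\beta=V\eta$.

Next, $\eta=\dot q/q+\dot e/e$, where $\dot e/e$ is smooth. Differentiating $\del_{\nabla_t}e_t=0$ gives $\del(\dot e/e)=-\beta$. With \eqref{eq:res}, this proves the first identity in \eqref{eq:eta}. Apply $2\del^*$ to get the second, and take imaginary parts to get the third.
\end{proof}

\section{Uniform Estimates for Horizontal Vectors}\label{sec:est}

In this section we use the \emph{rescaled metric} $\tau\omega$ and replace $\Phi$ by $\Phi/\sqrt\tau$. The result is a $1$-vortex, so $V=e^{-u}\leq1$. Horizontality is preserved, and $u$, $\eta$, $\beta$ and the current $\sigma$ are unchanged. The measure $|\sigma|=|v|\delta_D$ is multiplied by $\tau^{n-1/2}$. We write $|x-y|$ for distance.

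For $\tau>\tau_0$ the rescaled manifolds have uniformly bounded geometry, and balls of radius $R$ have volume at most $CR^{2n}$. So local elliptic estimates and the Poincar\'e inequality on unit balls hold uniformly. All our divisors have the same volume. Lelong's monotonicity formula, applied in charts, therefore gives the scale-invariant bound
\begin{equation}\label{eq:lelong}
\delta_D(B(x,R))\leq CR^{2n-2}\qquad\text{for all }R>0.
\end{equation}
Fix $\tau_1>\tau_0$. It will be chosen in the proof of Theorem \ref{thm:est}. Constants may depend on $\tau_1$, but never on $D$ or $\tau$.

\begin{lem}\label{lem:gap}
For $\tau\geq\tau_1$, every unit ball $B$ satisfies
\begin{equation}\label{eq:gap}
\int_Bu\leq C,\qquad\int_B\phi^2\leq C\int_B\big(|d\phi|^2+V\phi^2\big)\quad\text{for all real }\phi.
\end{equation}
The second inequality also holds with $X$ in place of $B$.
\end{lem}

\begin{proof}
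In the original metric $4\pi e^{-s\Delta}\delta_D\leq\tau_0+C/s$. For $s\leq1$ this follows from \eqref{eq:lelong} and the Gaussian bound on the heat kernel. For $s\geq1$ it follows from the exponential convergence of the heat kernel to $1/\Vol(X)$. In the rescaled metric the bound becomes $\tau_0/\tau+C/s$. So there are fixed $A,\kappa>0$ with $4\pi e^{-A\Delta}\delta_D\leq1-\kappa$. Put
\[
U=4\pi\int_0^Ae^{-s\Delta}\delta_D\,ds\geq0.
\]
By \eqref{eq:taubes}, $\Delta(u-U)=4\pi e^{-A\Delta}\delta_D-(1-V)$, so $u-U$ is smooth. At its maximum the left side is non-negative, whence $V\geq\kappa$ there. It follows that $u\leq U+\log(1/\kappa)$ everywhere.

For $B=B(x,1)$ and $s\leq A$, the Gaussian bound gives $e^{-s\Delta}\mathbf 1_B(y)\leq Ce^{-|x-y|}$. By \eqref{eq:lelong}, $\int_BU\leq C$, and so $\int_Bu\leq C$. Jensen's inequality now gives $\int_BV\geq c$. If $\overline\phi$ is the mean of $\phi$ on $B$, then
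\[
c\,\overline\phi^{\,2}\leq2\int_BV\phi^2+2\int_B(\phi-\overline\phi)^2 .
\]
The Poincar\'e inequality finishes the proof of \eqref{eq:gap}. Integration over the center of $B$ gives the global version.
\end{proof}

For $y\in D$, and with $c\in(0,1]$ the constant in \eqref{eq:rough} below, define
\[
d_D(x,y)=\begin{cases}|x-y|,&n=1,\\ \max\{c|x-y|,\ \dist(x,D)\},&n\geq2.\end{cases}
\]

\begin{lem}\label{lem:green}
Let $\tau\geq\tau_1$. Let $\varphi$ be smooth, real and supported in $B(x,1)$, with $|\varphi|\leq1$. Then $\Psi=G\varphi$ satisfies
\begin{align}
|\Psi(y)|+|d\Psi(y)|&\leq Ce^{-c|x-y|}&&\text{for }y\in X,\label{eq:rough}\\
|\Psi(y)|+|d\Psi(y)|&\leq Ce^{-d_D(x,y)}&&\text{for }y\in D.\label{eq:sharp}
\end{align}
\end{lem}

\begin{proof}
For Lipschitz $\rho$, put $\phi=e^\rho\Psi$. Testing $H\Psi=\varphi$ with $e^{2\rho}\Psi$ gives Agmon's identity
\begin{equation}\label{eq:agmon}
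\int_X|d\phi|^2+(V-|d\rho|^2)\phi^2=\int_Xe^\rho\varphi\phi .
\end{equation}
Take $\rho=c|x-\cdot|$ with $c$ small. Lemma \ref{lem:gap} gives $\|\phi\|_{L^2}\leq C$. Since $0\leq V\leq1$, local elliptic estimates give \eqref{eq:rough}.

We next show that, for some $c'>0$,
\begin{equation}\label{eq:Vdecay}
1-V\leq Ce^{-c'\dist(\cdot,D)}.
\end{equation}
Since $ue^{-u}\leq1-e^{-u}$, equation \eqref{eq:taubes} gives $Hu\leq4\pi\delta_D$. So for $\varphi\geq0$, by \eqref{eq:rough} and \eqref{eq:lelong},
\[
\int\varphi u\leq4\pi\int\Psi\,d\delta_D\leq Ce^{-c\dist(x,D)/2}.
\]
Off $D$, the function $u$ is non-negative and subharmonic. If $\dist(x,D)\geq1$, the mean value inequality therefore bounds $u(x)$ by the right side. As $1-V\leq\min\{1,u\}$, this proves \eqref{eq:Vdecay}.

For \eqref{eq:sharp} we may assume $|x-y|\geq2$. Put
\[
\mathcal R=\{|x-z|:z\in D\}\subset\rl,\qquad\theta(s)=\min\{1,Ce^{-c'\dist(s,\mathcal R)}\}.
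\]
By \eqref{eq:Vdecay}, $1-\theta(|x-z|)\leq V(z)$ for all $z$. Let $R=|x-y|-1$, and define
\[
\rho(z)=\int_0^{|x-z|}\mathbf 1_{[1,R]}(s)\,(1-\theta(s))\,ds .
\]
Then $|d\rho|^2\leq V$ almost everywhere. Also $\rho$ vanishes on $B(x,1)$ and is constant on $B(y,1)$. So the integrand on the left of \eqref{eq:agmon} is non-negative, and on $B(y,1)$ it equals $|d\phi|^2+V\phi^2$. The right side is bounded, by \eqref{eq:rough}. Lemma \ref{lem:gap} and local elliptic estimates now give
\[
|\Psi(y)|+|d\Psi(y)|\leq Ce^{-\rho(y)}.
\]
The integral of $\theta$ over $[0,\dist(x,D)]$ is bounded, so $\rho(y)\geq\dist(x,D)-C$. If $n=1$, then $\mathcal R$ has at most $\deg L$ elements. In that case $\int_0^\infty\theta\leq C$, and $\rho(y)\geq|x-y|-C$.
\end{proof}

\begin{lem}\label{lem:local}
For all $\tau>\tau_0$, on coordinate balls of a fixed small radius we can write $V=|q|^2e^{-h}$. Here $q$ is a holomorphic defining function of $D$, and $q$ and $e^{-h}$ are bounded in every $C^k$ norm.
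\end{lem}

\begin{proof}
By \eqref{eq:lelong}, the current $[D]$ has bounded mass on a coordinate ball. Hence on a smaller ball it has a potential that is bounded in $L^1$. Indeed, subtract $i\partial\del$ of the Euclidean Newtonian potential of its trace. The remainder is closed and primitive, so it has harmonic coefficients. These are bounded in $C^k$ in the interior, and the smooth $\partial\del$-lemma applies. Thus $D$ has a defining function $q$ with $\log|q|$ bounded in $L^1$. As $\log|q|$ is subharmonic, $q$ is bounded in $C^k$ on a smaller ball.

There is a constant $b\geq0$ such that $u-b$ is bounded in $L^1$ on the ball. For $\tau\geq\tau_1$ take $b=0$ and use Lemma \ref{lem:gap}. For $\tau\leq\tau_1$ take the mean of $u$ over $X$, and use that $\Delta u$ has bounded mass. Put $h=u+\log|q|^2$. Then $h-b$ is bounded in $L^1$, and
\[
\Delta(h-b)=e^{-b}|q|^2e^{-(h-b)}-1\in[-1,0].
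\]
Elliptic bootstrapping bounds $h-b$ in every $C^k$ norm in the interior.
\end{proof}

\begin{thm}\label{thm:est}
{\rm [Uniform decay of horizontal vectors]}
For every $\tau>\tau_0$, almost every $t$, and every $x\in X$, in the rescaled metric,
\begin{equation}\label{eq:est}
\int_{B(x,1)}|\eta|+\sup_{B(x,1)}|\nabla^k\beta|\leq C_k\int e^{-d_D(x,y)}\,d|\sigma|(y).
\end{equation}
\end{thm}

\begin{proof}
We first bound $\eta$. Let $\tau\geq\tau_1$, and let $\varphi$ be as in Lemma \ref{lem:green}. By \eqref{eq:eta},
\[
\Big|\int\eta\varphi\Big|\leq C\int|dG\varphi|\,d|\sigma| .
\]
Apply \eqref{eq:sharp} and take the supremum over $\varphi$.

Now let $\tau_0<\tau\leq2\tau_0$, and denote means over $X$ by bars. The diameter is bounded, so it suffices to prove $\|\eta\|_{L^1}\leq C|\sigma|(X)$ for $\tau$ close to $\tau_0$. The Green's function of $\Delta$ is bounded below and $\Delta u\geq-1$, so $u\geq\overline u-C$. By Jensen's inequality,
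\[
V\leq Ce^{-\overline u}\leq C\overline V=C(1-\tau_0/\tau).
\]
Lemma \ref{lem:horiz} gives $\int V\eta=0$. Hence $|\overline\eta|\,\overline V\leq C\|V(\eta-\overline\eta)\|_{L^1}$, and so $\|\eta\|_{L^1}\leq C\|\eta-\overline\eta\|_{L^1}$. The equation $\Delta\eta=-4\pi i\,\del^*\sigma^{0,1}-V\eta$ gives
\[
\|\eta-\overline\eta\|_{L^1}\leq C|\sigma|(X)+C(1-\tau_0/\tau)\|\eta\|_{L^1}.
\]
These constants do not involve $\tau_1$. Choose $\tau_1$ so close to $\tau_0$ that the last term can be absorbed when $\tau\leq\tau_1$. This proves the bound on $\eta$ for all $\tau>\tau_0$.

To bound $\beta$, take $q$ and $h$ from Lemma \ref{lem:local} on a small ball $B$. The function $\chi=q\eta$ is smooth, and Lemma \ref{lem:horiz} gives
\[
\del\chi=-q\beta,\qquad\del\beta=0,\qquad2\del^*\beta=e^{-h}\,\overline q\,\chi .
\]
This linear system has injective symbol, and its coefficients are bounded in every $C^k$ norm. So the $C^k$ norm of $\beta$ on a smaller ball is bounded by any negative Sobolev norm of $(\chi,\beta)$ on $B$. Since $\beta=-2\pi i\sigma^{0,1}-\del\eta$, a sufficiently negative norm is at most $C(\|\eta\|_{L^1(B)}+|\sigma|(B))$. Cover $B(x,1)$ by a bounded number of such balls. The function $d_D(x,y)$ is $1$-Lipschitz in $x$ and at most $|x-y|$, so \eqref{eq:est} follows.
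\end{proof}

\section{The Berry Connection}\label{sec:ber}

The next formula holds in both the original and the rescaled metric.

\begin{thm}\label{thm:formula}
{\rm [The exact holonomy]}
For every smooth loop and every $\tau>\tau_0$, the function
\begin{equation}\label{eq:f}
f_\tau=\frac1{2\pi i}\int_0^1\eta_t\,dt=-\int_0^1G_t\,d^*\sigma_t\,dt
\end{equation}
is real and integrable. It satisfies $g_\tau=\exp(2\pi if_\tau)$ off the null set $K$, and $\alpha_\tau=S+df_\tau$ as currents.
\end{thm}

\begin{proof}
Integrability follows from Lemma \ref{lem:shadow}. Off $K$ we have $\dot\Phi=\eta\Phi$, so $g_\tau=\exp\int_0^1\eta_t\,dt$. Since $|g_\tau|=1$, the integral is imaginary. The second expression in \eqref{eq:f} now follows from \eqref{eq:eta}. Also
\begin{equation}\label{eq:alpha}
\int_0^1a_t\,dt=\nabla_1-\nabla_0=-2\pi i\,\alpha_\tau .
\end{equation}
Integrating the first identity of \eqref{eq:eta} in $t$ gives $\alpha_\tau^{0,1}=S^{0,1}+\del f_\tau$. All three of $\alpha_\tau$, $S$, $f_\tau$ are real, so $\alpha_\tau=S+df_\tau$.
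\end{proof}

In particular $S$ is closed. By Lemma \ref{lem:sheets}, $S=\sum_k\nu^\flat\mu_k$, so it is an integral cycle. Off the shadow $df_\tau=\alpha_\tau$, and there we use the smooth representative of $f_\tau$.

On a ball, write $g_\tau=e^{2\pi i\varphi}$ with $\varphi$ smooth. Then $\varphi-f_\tau$ is an integer-valued primitive of $S$, locally constant off the shadow. For a path $j$ with endpoints off the shadow, the intersection number $j\cdot S$ is the total increment of such local primitives along $j$. For a transverse path it is the signed count of crossings, with multiplicity. Therefore
\begin{equation}\label{eq:cross}
\int_j\alpha_\tau=j\cdot S+f_\tau(j(1))-f_\tau(j(0)).
\end{equation}

\section{The Berry Curvature on Holomorphic Disks}\label{sec:cur}

This section is in the original metric, and is needed only for the Optimality Theorem. A \emph{holomorphic disk of divisors} is a smooth family $(\del_\zeta,s_\zeta)$, defined near $\{|\zeta|\leq1\}$, whose local defining functions $q$ can be chosen holomorphic in $(\zeta,z)$. Let $\Gamma$ be its counterclockwise boundary. The function
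\[
\Omega_\zeta=\partial_\zeta\partial_{\overline\zeta}\big(u+\log|q|^2\big)
\]
is smooth and does not depend on the choice of $q$. Up to a constant factor it is the Berry curvature, and \eqref{eq:curv} below is a form of Nagy's curvature formula \cite{N17}. Put
\[
\Theta_\tau=\frac1\pi\int_{|\zeta|<1}\Omega_\zeta\,dA(\zeta).
\]
For $x\notin K$, let $N(x)$ be the number of $\zeta$ in the disk with $x\in D_\zeta$, counted with multiplicity.

\begin{lem}\label{lem:curv}
Off $K$ we have $f_\tau=N-\Theta_\tau$. Moreover $\Theta_\tau\geq0$, and $(\Delta+V_*)\Theta_\tau\geq0$ for every function $V_*$ on $X$ such that $V_*\geq V_\zeta$ for all $\zeta$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:taubes} off the divisor gives $H\partial_\zeta u=0$ and
\begin{equation}\label{eq:curv}
H\Omega_\zeta=V|\partial_\zeta u|^2\geq0 .
\end{equation}
By continuity $H\Omega_\zeta\geq0$ everywhere, so $\Omega_\zeta\geq0$. This proves the inequalities.

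Along the boundary, $\eta+\dot\zeta\,\partial_\zeta u$ is smooth, because the poles cancel. It is annihilated by $H$, so it vanishes; this is Samols' formula \cite{S92}. Thus $f_\tau=-\frac1{2\pi i}\oint\partial_\zeta u\,d\zeta$, and Stokes' theorem with residues gives $f_\tau=N-\Theta_\tau$.
\end{proof}

\begin{lem}\label{lem:lower}
On a fixed closed manifold, let $\Theta_\tau\geq0$ be smooth functions with $(\Delta+\lambda^2\tau)\Theta_\tau\geq0$, where $\lambda>0$. If $\liminf\int_{B(y,\delta)}\Theta_\tau>0$, then for every $x$
\[
\liminf_{\tau\to\infty}\tau^{-1/2}\log\Theta_\tau(x)\geq-\lambda(|x-y|+\delta).
\]
\end{lem}

\begin{proof}
The function $e^{-s(\Delta+\lambda^2\tau)}\Theta_\tau$ is non-increasing in $s$. Put $R=|x-y|+\delta$. By Varadhan's formula \cite{V67}, $4s$ times the logarithm of the heat kernel tends uniformly to minus the squared distance as $s\to0$. Therefore
\[
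\log\Theta_\tau(x)\geq-s\lambda^2\tau-\frac{R^2+o(1)}{4s}-C .
\]
Take $s=R/(2\lambda\sqrt\tau)$.
\end{proof}

\section{The Asymptotic Berry Holonomy}\label{sec:hol}

\begin{proof}[Proof of the Main Theorem]
The identities for $f_\tau$ are Theorem \ref{thm:formula}. Statement (4) follows at once: $\alpha_\tau$ and $S$ are cohomologous, and $H^1(X;\Z)$ is torsion-free.

For the other statements we use the rescaled metric. Integrating \eqref{eq:est} in $t$, and using \eqref{eq:f} and \eqref{eq:alpha}, we get
\begin{equation}\label{eq:master}
\int_{B(x,1)}|f_\tau|+\sup_{B(x,1)}|\nabla^k\alpha_\tau|
\leq C_k\int_0^1\!\!\int e^{-d_{D_t}(x,y)}\,d|\sigma_t|(y)\,dt
\leq C_k\int e^{-c|x-y|}\,d\mu(y).
\end{equation}

For almost every $t$, the measure $|\sigma_t|$ is supported in the shadow. For $y$ in its support, $d_{D_t}(x,y)\geq\lambda r(x)$. This is clear if $n=1$ or $\lambda=c$. If there is no common component, it holds because $D_t\subset\sh(\Gamma)$, by Lemma \ref{lem:shadow}. So the left side of \eqref{eq:master} is at most $C_k\mu(X)e^{-\lambda r(x)}$. Since $|g_\tau-1|\leq2\pi|f_\tau|$ and $|dg_\tau|=2\pi|\alpha_\tau|$, the same bound holds for $|g_\tau(x)-1|$. If $r(x)\geq1$, then $df_\tau=\alpha_\tau$ on $B(x,1)$, so it also holds for $|f_\tau(x)|$.

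In the rescaled metric $\mu(X)=\tau^{n-1/2}\ell$. Returning to the original metric gives Statement (1) and
\begin{equation}\label{eq:fpoint}
|f_\tau|\leq C\ell\,\tau^{n-\frac12}e^{-\lambda\sqrt\tau\,r}\qquad\text{where }r\geq\tau^{-1/2}.
\end{equation}
Together with \eqref{eq:cross}, this proves Statement (2).

Integrating \eqref{eq:master} over $x$ bounds the rescaled $L^1$ norms of $f_\tau$ and $\alpha_\tau$ by $C\tau^{n-1/2}\ell$. These norms are $\tau^n$ and $\tau^{n-1/2}$ times the original ones, respectively. This gives the two bounds in Statement (3). The convergence assertions follow from $\alpha_\tau-S=df_\tau$.

\smallskip

We prove Statement (5) in three steps.

\emph{Step 1: the choice of $x$.} By Lemma \ref{lem:sheets}, $\mu=\sum_k\mu_k$, and this measure is finite. Hence $\Hs^{2n-1}$-almost every $x$ has the following properties.
\begin{itemize}
\item The set $I=\{k:x\in E_k\}$ is finite.
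\item For $k\in I$, the set $E_k$ has density one in $M_k$ at $x$, and these $M_k$ are tangent to one another at $x$.
\item The measure $\mu'=\sum_{k\notin I}\mu_k$ satisfies $\mu'(B(x,R))=o(R^{2n-1})$ as $R\to0$.
\end{itemize}
The last property holds because a finite measure has zero $(2n-1)$-density at $\Hs^{2n-1}$-almost every point of a set that it does not charge \cite[Section 2.9]{AFP}. One applies this for each of the countably many finite sets $I$.

Fix such an $x$. Use normal coordinates at $x$ for the rescaled metric, and identify $T_xX$ with $\cx^n$. Then $\mu(B(0,R))\leq C_xR^{2n-1}$ for all $R$ and $\tau$. As $\tau\to\infty$, locally in the sense of measures, $\mu'\to0$ and $\mu_k\to m_k\Hs^{2n-1}|_{T_xM_k}$ for $k\in I$.

Let $\varphi\in C_c^\infty(\cx^n)$ be real. By \eqref{eq:f} and \eqref{eq:area},
\begin{equation}\label{eq:test}
\int f_\tau\varphi=-\sum_k\int\partial_\nu\big(G_{t_k(y)}\varphi\big)(y)\,d\mu_k(y).
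\end{equation}
By \eqref{eq:rough} the integrand is $O(e^{-c|y|})$. So the tails are uniformly small, and the terms with $k\notin I$ contribute $o(1)$ in total.

\emph{Step 2: the limit of the integrand.} We need a Liouville property. Suppose that $0\leq b\leq1$ on $\cx^n$, and that the integrals of $b$ over unit balls have a positive lower bound. Then every bounded solution of $(\Delta+b)h=0$ vanishes. Indeed, $b$ satisfies the global inequality of Lemma \ref{lem:gap}, by the same proof. Now apply \eqref{eq:agmon} with zero right side and $\rho=-\varepsilon|\xi|$, for small $\varepsilon>0$.

Fix $k\in I$, and write $m=m_k$ and $\nu=\nu_k$. Let $\Pi_0$ be the complex hyperplane orthogonal to $\nu$, so that $T_xM_k=\Pi_0\oplus\rl J\nu$. Suppose that points $y_\tau\in E_k$ converge in our coordinates to $\xi\in T_xM_k$. By Lemma \ref{lem:sheets}, the divisors $D_{t_k(y_\tau)}$ converge locally to $m\Pi$, where $\Pi=\xi+\Pi_0$.

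By Lemma \ref{lem:gap} and \eqref{eq:taubes}, the corresponding functions $u$ are precompact in $L^1_{\rm loc}$. Any limit $u_\infty\geq0$ solves
\[
\Delta u_\infty+1-e^{-u_\infty}=4\pi m\,\delta_\Pi ,
\]
and has bounded integrals over unit balls. The same is true of the planar solution $u_\Pi=u_m(\dist(\cdot,\Pi))$. The difference $h=u_\infty-u_\Pi$ has bounded Laplacian, and is therefore bounded. It solves $(\Delta+b)h=0$ with $e^{-u_\infty-u_\Pi}\leq b\leq1$. By Jensen's inequality the Liouville property applies, so $u_\infty=u_\Pi$.

By \eqref{eq:rough}, elliptic estimates and the Liouville property again, $G_{t_k(y_\tau)}\varphi$ converges in $C^1_{\rm loc}$ to the unique bounded solution $\Psi_\Pi$ of
\[
(\Delta+e^{-u_\Pi})\Psi_\Pi=\varphi .
\]
This solution and its gradient decay exponentially, and it depends continuously on $\Pi$. The sequence $y_\tau$ was arbitrary. So the $k$-th term of \eqref{eq:test} converges to
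\begin{equation}\label{eq:kth}
-m\int_\rl\int_{\Pi_s}\partial_\nu\Psi_{\Pi_s}\,d\Hs^{2n-2}\,ds,\qquad\Pi_s=sJ\nu+\Pi_0 .
\end{equation}

\emph{Step 3: evaluation.} Differentiating the equation for $u_\Pi$ gives $(\Delta+e^{-u_\Pi})\partial_\nu u_\Pi=4\pi m\,\partial_\nu\delta_\Pi$. Pairing with $\Psi_\Pi$, we find
\[
-m\int_\Pi\partial_\nu\Psi_\Pi=\frac1{4\pi}\int\varphi\,\partial_\nu u_\Pi .
\]
Put $U_m(a)=\int_\rl u_m(a+is)\,ds$. Then \eqref{eq:kth} equals $\frac1{4\pi}\int\varphi(\xi)\,U_m'(\langle\xi,\nu\rangle)\,d\xi$. Integrating the planar vortex equation in the imaginary direction gives
\[
-U_m''+4\pi P_m'=4\pi m\,\delta_0 .
\]
As $U_m$ decays, $U_m'=4\pi Q_m$. We have shown that $f_\tau\to Q_x$ as distributions.

By \eqref{eq:master} and the growth bound on $\mu$, the functions $f_\tau$ are bounded in $L^1_{\rm loc}$ and the forms $\alpha_\tau$ are bounded in every $C^k_{\rm loc}$. Since $df_\tau=\alpha_\tau-S$, the $f_\tau$ are bounded in $BV_{\rm loc}$. Therefore
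\begin{equation}\label{eq:limits}
f_\tau\to Q_x\ \text{ in }L^1_{\rm loc},\qquad g_\tau\to e^{2\pi iQ_x}=e^{2\pi iP_x}\ \text{ and }\ \alpha_\tau\to dP_x\ \text{ in }C^\infty_{\rm loc}.
\end{equation}
This proves Statement (5).
\end{proof}

\section{Optimality of the Rates}\label{sec:opt}

\begin{proof}[Proof of the Optimality Theorem]
(a) We may assume $\ell>0$. Using rescaled distances and measures, put
\[
R_\tau(z)=\int e^{-c|z-y|}\,d\mu(y),\qquad I_\tau(y)=\int_Xe^{-c|z-y|}\,\frac{|f_\tau(z)|}{R_\tau(z)}\,dz .
\]
By Fubini's theorem, in the original metric, $\sqrt\tau\,\|f_\tau\|_{L^1}=\int I_\tau\,d\mu$. The function $R_\tau$ varies by a bounded factor on unit balls. So \eqref{eq:master} bounds $|f_\tau|/R_\tau$ in $L^1$ on every unit ball. Hence $I_\tau\leq C$, and the tails of the integral defining $I_\tau$ are uniformly small.

Let $y$ be a point of $\bigcup_kE_k$ as in Step 1 above, and let $\theta(y)=\sum_{k\in I}m_k$. Let $s$ be the coordinate normal to the common tangent hyperplane, and let $E(s)$ be the integral of $e^{-c|\xi|}$ over the parallel hyperplane at height $s$. Then $R_\tau\to\theta(y)E(s)$ locally uniformly. By \eqref{eq:limits},
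\[
I_\tau(y)\to\int_{\cx^n}e^{-c|\xi|}\,\frac{|Q_y(s)|}{\theta(y)E(s)}\,d\xi=\frac{\|Q_y\|_{L^1(\rl)}}{\theta(y)} .
\]
Since $\mu=\theta\,\Hs^{2n-1}$, dominated convergence gives the first limit. The same argument with $|\alpha_\tau|$ in place of $|f_\tau|$ gives the second.

The total increment of $P_y$, and the jump of $Q_y$ at $0$, are up to sign the multiplicity of $S$ at $y$. So both limits are positive if $S\neq0$. Finally, $\|f_\tau-a\|_{L^1}$ is minimized at a median of $f_\tau$. The shadow is a closed null set, so by \eqref{eq:fpoint} the medians are exponentially small. This proves the last assertion.

\smallskip

(b) The upper bound is Statement (1) of the Main Theorem. For the lower bound, let $y$ be a point of the shadow nearest to $x$, and let $\delta>0$. The ball $B(y,\delta)$ contains a point $y'$ that is crossed at some $\zeta_0$ on the unit circle. Since the velocity is non-zero, $q(\cdot,y')$ does not vanish identically. Neither does $q(\zeta_0,\cdot)$. By Hurwitz's theorem, $q$ has a zero $(\zeta_1,y'')$ with $|\zeta_1|<1$ and $y''$ as close to $y'$ as we like. By Hurwitz's theorem again, $N\geq1$ almost everywhere near $y''$.

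Lemma \ref{lem:curv} and Statement (3) now give $\int_{B(y,\delta)}\Theta_\tau\to\int_{B(y,\delta)}N>0$. Apply Lemma \ref{lem:curv} with $V_*=\tau$, and then Lemma \ref{lem:lower} with $\lambda=1$. Letting $\delta\to0$, we get
\[
\liminf\tau^{-1/2}\log\Theta_\tau(x)\geq-r(x).
\]
Since $N(x)=0$, we have $\Theta_\tau(x)=-f_\tau(x)\to0$. So $|g_\tau(x)-1|\sim2\pi\Theta_\tau(x)$, which proves (b).

\smallskip

(c) Let $X=\Sigma_1\times\Sigma_2$ have a product metric. Let $\zeta\mapsto p(\zeta)$ parametrize a small coordinate disk $B\subset\Sigma_1$, fix $o\in\Sigma_2$, and put
\[
D_\zeta=\{p(\zeta)\}\times\Sigma_2+m\,\Sigma_1\times\{o\}.
\]
The shadow of the boundary loop is $\partial B\times\Sigma_2$. Let $u_*$ solve \eqref{eq:taubes} on $\Sigma_2$ for the divisor $m\cdot o$, and put $V_*=\tau e^{-u_*}$. Subtracting the equations gives $(\Delta+b)(u_\zeta-u_*)\geq0$ on $X$, with a bounded $b$ that is positive almost everywhere. So $u_\zeta\geq u_*$, that is, $V_\zeta\leq V_*$.

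We have $(\Delta+\tau)u_*\geq4\pi m\delta_o$. For fixed $R$ and large $\tau$, the Green's function of $\Delta+\tau$ with pole $o$ is at least some $c_R>0$ on $B(o,R/\sqrt\tau)$, by the Gaussian lower bound on the heat kernel. So $V_*\leq\tau e^{-4\pi mc_R}$ on that ball. A cutoff function supported there shows that the lowest eigenvalue of $\Delta+V_*$ on $\Sigma_2$ is at most
\[
\tau\big(CR^{-2}+e^{-4\pi mc_R}\big).
\]
Choose $R$, and then $m$, so that this is at most $(\lambda/2)^2\tau$. Let $\phi_\tau>0$ be the corresponding eigenfunction, with $\int\phi_\tau=1$. By Lemma \ref{lem:curv}, the function
\[
\overline\Theta_\tau(x_1)=\int_{\Sigma_2}\Theta_\tau(x_1,\cdot)\,\phi_\tau
\]
satisfies $(\Delta+(\lambda/2)^2\tau)\overline\Theta_\tau\geq0$ on $\Sigma_1$. By \eqref{eq:fpoint}, $\Theta_\tau\to1$ locally uniformly on $B\times\Sigma_2$, so $\overline\Theta_\tau\to1$ locally uniformly on $B$.

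Fix $x_1\notin\overline B$ and put $r_0=\dist(x_1,B)$. Lemma \ref{lem:lower} gives
\[
\liminf\tau^{-1/2}\log\overline\Theta_\tau(x_1)\geq-\lambda r_0/2 .
\]
On $\{x_1\}\times\Sigma_2$ we have $\Theta_\tau=-f_\tau\to0$ uniformly. So for large $\tau$ the maximum of $|g_\tau-1|$ on this set is at least $\overline\Theta_\tau(x_1)$, which exceeds $e^{-\lambda\sqrt\tau\,r_0}$.
\end{proof}

\section{The Large Area Limit}\label{sec:area}

As noted in \cite{N17} for surfaces, one can instead fix $\tau=1$ and enlarge the K\"ahler form to $R^2\omega$. The rescaling of Section \ref{sec:est} identifies this problem with ours for $\tau=R^2$, and it preserves the holonomy. So both theorems hold in the large area limit. When distances, norms and $\ell$ are measured in the metric $R^2\omega$, the estimates become
\[
|g-1|+|\nabla^k\alpha|\leq C_k\,\ell\,e^{-\lambda r},\qquad\|f\|_{L^1}+\|\alpha\|_{L^1}\leq C\ell ,
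\]
with constants independent of the loop and of $R>\sqrt{\tau_0}$.

\end{document}
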